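\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\dd}{\,\mathrm{d}}
\newcommand*{\M}{\mathcal M}
\newcommand*{\K}{\mathcal K}
\newcommand*{\Lb}{\mathcal L}
\newcommand*{\F}{\mathcal F}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\dG}{\widehat G}
\newcommand*{\dGN}{\widehat{G/N}}
\newcommand*{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand*{\onto}{\twoheadrightarrow}

\begin{document}
\title[A short proof of Mansfield's imprimitivity theorem]{Averaging operators and a short proof of Mansfield's imprimitivity theorem}
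\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize Mansfield's bimodule by means of averaging operators from $L^2(G)$ to $L^2(G/N)$. The maximal and normal versions of his Imprimitivity Theorem, in the fixed-point form due to Buss and Echterhoff, then follow from a commutation relation and a comparison of norms. The proof applies to every coaction. It also leads to a direct proof of Landstad duality for twisted coactions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of Mansfield's Imprimitivity Theorem in the form obtained by Buss and Echterhoff \cite[Theorem~4.1]{BE2}. Let $(B,\delta)$ be a coaction of a locally compact group $G$ with maximalization $(B_u,\delta_u)$ and normalization $(B_r,\delta_r)$, and let $N$ be a closed normal subgroup. Their theorem computes the universal and reduced generalized fixed-point algebras for the dual action of $N$:
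\begin{equation}\label{eq:main}
B_u\rtimes_{\delta_u|}\dGN\cong(B\rtimes_\delta\dG)^N_u
\quad\text{and}\quad
B_r\rtimes_{\delta_r|}\dGN\cong(B\rtimes_\delta\dG)^N_r .
\end{equation}
Consequently these algebras are Morita equivalent, through explicit bimodules, to the full and the reduced crossed product of $B\rtimes_\delta\dG$ by $N$.

The Morita equivalence is due to Mansfield \cite{Man} for amenable $N$, and to Kaliszewski and Quigg for normal \cite{KQ1} and maximal \cite{KQ2} coactions. The proofs in \cite{Man,KQ1,HR} rest on Mansfield's analysis of a dense subalgebra of $B\rtimes_\delta\dG$. A quicker route, taken by Ng \cite{Ng}, by Echterhoff, Kaliszewski and Raeburn \cite{EKR}, and in \cite{KQ2}, passes by duality to a dual coaction and then applies Green's theorem or the symmetric imprimitivity theorem. It produces the equivalence as a composition of several others. Vaes \cite{Vaes} obtains both versions from his theory of induction for quantum groups. The proof of \eqref{eq:main} in \cite{BE2} first establishes a theorem on iterated fixed-point algebras, using Green twisted actions, and then applies the Landstad duality of \cite{BE1} to both $G$ and $G/N$.

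Our proof uses none of these results. Write $A=B\rtimes_\delta\dG$, and let $L$ be the closed span of the operators
\[
T_f\colon L^2(G)\to L^2(G/N),\qquad (T_f\xi)(sN)=\int_Nf(sn)\xi(sn)\dd n\qquad(f\in C_c(G)).
\]
The module that defines the fixed-point algebra turns out to be the closed span of $LA$. Since $L$ can be moved past $B$, and $LL^*$ spans a dense subspace of $C_0(G/N)$, the compact operators on this module form the algebra $B\rtimes_{\delta|}\dGN$. This holds for every coaction, provided that $C_c(N,A)$ carries the norm it inherits from $\M(B\otimes\K(L^2G))$. For normal coactions this is the reduced norm. For maximal coactions it is the universal norm, because $N$ is a normal subgroup. This last observation is what allows a spatial argument to reach full crossed products.

The individual tools are known. The space $L$ is the classical $C_0(G/N)$--$C_0(G)\rtimes N$ bimodule of Green and Rieffel \cite{Green,Rie}. Spaces of operators were used to describe generalized fixed-point algebras by Meyer \cite{Mey}. The commutation relation is the one that underlies twisted tensor products \cite{Vaes,MRW}; our module is such a product of $B$ with $L$, and these products are known to respect Morita equivalence \cite{MRW}. Our contribution is to identify this module with the fixed-point module, for the universal norm as well as the reduced one. We include proofs of the tools.

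We fix notation in \S\ref{sec:prel} and prepare the tools in \S\ref{sec:tools}. The theorem is proved in \S\ref{sec:Mansfield}. As an application, \S\ref{sec:twisted} recovers the twisted Landstad duality of \cite{BE2} without iterated fixed-point algebras or induced algebras.

\section{Preliminaries}\label{sec:prel}

Square brackets denote closed linear spans, and tensor products of $C^*$-algebras are minimal. Throughout, $N$ is a closed normal subgroup of a locally compact group $G$. The modular function $\Delta$ of $G$ restricts to that of $N$, and Haar measures are normalized by Weil's formula
\[
\int_Gf=\int_{G/N}E(f),\qquad E(f)(sN)=\int_Nf(sn)\dd n .
\]
The map $E\colon C_c(G)\to C_c(G/N)$ is surjective. We put $(\lambda_s\xi)(t)=\xi(s^{-1}t)$, $(\tau_s\xi)(t)=\xi(ts)$ and $\rho_s=\Delta(s)^{1/2}\tau_s$, and write $M(f)$ for multiplication by $f$ on $L^2(G)$. On $L^2(G/N)$ we have the left translations $\dot\lambda_s$ and the multiplication operators $\dot M(h)$. Functions on $G/N$ are also viewed as functions on $G$.

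A \emph{coaction} is a nondegenerate homomorphism $\delta\colon B\to\M(B\otimes C^*(G))$ with
\begin{equation}\label{eq:coaction}
(\delta\otimes\id)\circ\delta=(\id\otimes\delta_G)\circ\delta,\qquad
[\delta(B)(1\otimes C^*(G))]=B\otimes C^*(G),
\end{equation}
where $\delta_G$ is the comultiplication. Its restriction $\delta|$ to $G/N$ is obtained by applying $C^*(G)\to C^*(G/N)$ in the second leg. We represent $B$ faithfully and nondegenerately on a Hilbert space $\Hi$, and abbreviate $1_\Hi\otimes x$ to $x$. For a unitary representation $U$ of $G$ on $\Hi_U$, let
\[
\pi_U=(\id\otimes U)\circ\delta\colon B\to\M(B\otimes\K(\Hi_U))\subseteq\Lb(\Hi\otimes\Hi_U).
\]
Then $(\pi_U\otimes\id)\circ\pi_V=\pi_{U\otimes V}$, and an operator that intertwines $U$ and $V$ also intertwines $\pi_U$ and $\pi_V$.

Crossed products by coactions coincide with their regular representations \cite[Appendix~A]{EKQR}. We may therefore take as definitions
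\begin{equation}\label{eq:cp}
\begin{aligned}
A&=B\rtimes_\delta\dG=[\pi_\lambda(B)M(C_0(G))],\\
C&=B\rtimes_{\delta|}\dGN=[\pi_{\dot\lambda}(B)\dot M(C_0(G/N))].
\end{aligned}
\end{equation}
The canonical maps into $\M(A)$ are $j_B=\pi_\lambda$ and $j_G=M$, and the dual action is $\alpha=\Ad\rho$. The coaction is \emph{normal} if $j_B$ is injective. It is \emph{maximal} if the representation $\id\rtimes\rho$ of the full crossed product $A\rtimes_uG$ is faithful. The maximalization and the normalization \cite{EKQ,Q2} are a maximal and a normal coaction with equivariant surjections $B_u\onto B\onto B_r$ that induce isomorphisms of the crossed products by $\dG$. These isomorphisms respect $j_G$ and the dual actions.

We take the following definitions from \cite[\S2]{BE1}. A \emph{weak $G\rtimes N$-algebra} is a $C^*$-algebra $D$ with an action $\alpha$ of $N$ and a nondegenerate homomorphism $\phi\colon C_0(G)\to\M(D)$ such that $\alpha_n\circ\phi=\phi\circ\tau_n$. We write $f\cdot a=\phi(f)a$. A \emph{crossed-product norm} $\mu$ is a $C^*$-norm on $C_c(N,D)$ between the reduced norm $r$ and the universal norm $u$; its completion is $D\rtimes_\mu N$. The space $\F_c(D)=C_c(G)\cdot D$, with the operations
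\[
\ip\xi\eta(n)=\Delta(n)^{-1/2}\xi^*\alpha_n(\eta),\qquad
\xi*\varphi=\int_N\Delta(n)^{-1/2}\alpha_n\big(\xi\varphi(n^{-1})\big)\dd n,
\]
completes to a Hilbert $D\rtimes_\mu N$-module $\F^N_\mu(D)$. The \emph{generalized fixed-point algebra} is $D^N_\mu=\K(\F^N_\mu(D))$, the closed span of the rank-one operators $\theta_{\xi,\eta}$. Our main example is $(D,\phi)=(A,j_G)$ with the dual action.

\section{Averaging operators and crossed-product norms}\label{sec:tools}

Let $f\in C_c(G)$. By Weil's formula, $(T_f^*\eta)(s)=\overline{f(s)}\eta(sN)$ defines a bounded operator $L^2(G/N)\to L^2(G)$, whose adjoint is the operator $T_f$ of the introduction. Evaluating on compactly supported continuous functions gives
\begin{gather}
T_fT_g^*=\dot M(E(f\bar g)),\qquad
T_f^*T_g=\int_N\Delta(n)^{-1/2}M(\bar f\,\tau_ng)\rho_n\dd n,\label{eq:T1}\\
T_fM(k)=T_{fk},\qquad \dot M(h)T_f=T_fM(h),\qquad
\dot\lambda_sT_f\lambda_s^*=T_{\lambda_sf},\label{eq:T2}
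\end{gather}
for $g\in C_c(G)$, $k\in C_b(G)$, $h\in C_0(G/N)$ and $s\in G$. The first formula shows that $f\mapsto T_f$ is continuous from the inductive limit topology to the norm topology.

The map $(n,s)\mapsto(s,sn)$ embeds $N\times G$ as a closed subset of $G\times G$. By the Tietze and Stone--Weierstrass theorems, therefore,
\begin{equation}\label{eq:dense}
\operatorname{span}\{(n,s)\mapsto f(s)g(sn):f,g\in C_c(G)\}\ \text{ is dense in }\ C_c(N\times G)
\end{equation}
for the inductive limit topology. Hence $L=[T_f:f\in C_c(G)]$ satisfies
\begin{equation}\label{eq:L}
\begin{gathered}
[LM(C_0(G))]=L,\qquad [LL^*]=\dot M(C_0(G/N)),\\
[L^*L]=[M(C_0(G))\rho(C_c(N))],
\end{gathered}
\end{equation}
where $\rho(c)=\int_Nc(n)\rho_n\dd n$. We now prove the commutation relation.

\begin{lemma}\label{lem:commute}
For every coaction $(B,\delta)$ we have $[\pi_{\dot\lambda}(B)L]=[L\pi_\lambda(B)]$.
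\end{lemma}
\begin{proof}
On any Hilbert space, let $R$ denote the set of operators $\zeta\mapsto\zeta\otimes\xi$ with $\xi\in L^2(G)$. Apply $\pi_U\otimes\lambda$ to the second equation in \eqref{eq:coaction} and compress by $R$. This gives
\[
\pi_U(B)=[R^*\pi_{U\otimes\lambda}(B)R]
\]
for every representation $U$.

For $x\in L$ put $\tilde x(t)=\dot\lambda_tx\lambda_t^*$. By \eqref{eq:T2}, this is a bounded norm-continuous function $G\to L$. Acting pointwise, it defines an operator
\[
\tilde x\colon L^2(G)\otimes L^2(G)\to L^2(G/N)\otimes L^2(G),
\]
where $t$ is the variable in the last factor. This operator intertwines $\lambda\otimes\lambda$ and $\dot\lambda\otimes\lambda$, because $\dot\lambda_s\tilde x(s^{-1}t)=\tilde x(t)\lambda_s$.

Let $\tilde L=\{\tilde x:x\in L\}$. For each $t$ the values $\tilde x(t)$ exhaust $L$, so partitions of unity give $[C_0(G)\tilde L]=C_0(G,L)=[L\otimes C_0(G)]$. As $C_0(G)$ acts nondegenerately on $L^2(G)$, it follows that $[\tilde LR]=[RL]$ and $[R^*\tilde L]=[LR^*]$. Therefore
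\begin{align*}
[\pi_{\dot\lambda}(B)L]
&=[R^*\pi_{\dot\lambda\otimes\lambda}(B)RL]
=[R^*\pi_{\dot\lambda\otimes\lambda}(B)\tilde LR]\\
&=[R^*\tilde L\pi_{\lambda\otimes\lambda}(B)R]
=[LR^*\pi_{\lambda\otimes\lambda}(B)R]=[L\pi_\lambda(B)].\qedhere
\end{align*}
\end{proof}

The next lemma is a standard fact about restricting induced representations to a normal subgroup (compare \cite{Green}). For the universal norm it fails for general closed subgroups \cite{BV}.

\begin{lemma}\label{lem:embed}
Let $\alpha$ be an action of $G$ on a $C^*$-algebra $D$. For $\mu=u$ and $\mu=r$, the norm of $\varphi\in C_c(N,D)$ as a multiplier of $D\rtimes_\mu G$ equals $\|\varphi\|_\mu$.
\end{lemma}
\begin{proof}
Let $\mu=u$. The multiplier norm is at most $\|\varphi\|_u$ by universality. For the converse, take a covariant representation $(\psi,V)$ of $(D,N)$ on $K$ and induce it to $G$. The induced space is the completion of the continuous functions $\zeta\colon G\to K$ with compact support modulo $N$ and $\zeta(sn)=V_n^*\zeta(s)$, for the norm $\|\zeta\|^2=\int_{G/N}\|\zeta(s)\|^2$. On it $\varphi$ acts by
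\[
(P\zeta)(s)=\int_N\psi\big(\alpha_{s^{-1}}(\varphi(n))\big)\zeta(n^{-1}s)\dd n .
\]
Since $N$ acts trivially on $G/N$, the operator $P$ commutes with multiplication by $h\in C_c(G/N)$. Thus $\|hP\zeta\|\le\|P\|\,\|h\zeta\|$. Keep $\|h\|_2=1$ and shrink the support of $h$ to the identity coset. As $\zeta$ and $P\zeta$ are continuous, we obtain
\[
\|(\psi\rtimes V)(\varphi)\zeta(e)\|=\|(P\zeta)(e)\|\le\|P\|\,\|\zeta(e)\|.
\]
The vectors $\zeta(e)$ are dense in $K$: take $\zeta(s)=\int_Nf(sn)V_n\eta\dd n$ with $f\in C_c(G)$ and $\eta\in K$. So $\|(\psi\rtimes V)(\varphi)\|\le\|P\|$, as required.

Let $\mu=r$ and represent $D$ faithfully on $K$. In the right regular representation on $L^2(G,K)$, the function $\varphi$ acts by
\begin{equation}\label{eq:regular}
(\Lambda(\varphi)\zeta)(t)=\int_N\Delta(n)^{1/2}\alpha_t(\varphi(n))\zeta(tn)\dd n .
\end{equation}
For $\zeta\in C_c(G,K)$ define $\zeta_t\in L^2(N,K)$ by $\zeta_t(n)=\zeta(tn)$. Then $(\Lambda(\varphi)\zeta)_t=\Lambda_t(\varphi)\zeta_t$, where $\Lambda_t$ is the right regular representation of $(D,N)$ built from the faithful representation $\alpha_t$ of $D$ on $K$. Each $\Lambda_t(\varphi)$ has norm $\|\varphi\|_r$, so Weil's formula gives $\|\Lambda(\varphi)\|\le\|\varphi\|_r$. Multiplying by $h$ and shrinking its support as before gives $\|\Lambda_e(\varphi)\zeta_e\|\le\|\Lambda(\varphi)\|\,\|\zeta_e\|$. The vectors $\zeta_e$ are dense, so the reverse inequality holds too.
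\end{proof}

We return to $A=B\rtimes_\delta\dG$, acting on $\Hi\otimes L^2(G)$. For $\varphi\in C_c(N,A)$ put
\[
\Phi(\varphi)=\int_N\varphi(n)\rho_n\dd n\in\M(B\otimes\K(L^2G)),\qquad
\|\varphi\|_\nu=\|\Phi(\varphi)\| .
\]

\begin{proposition}\label{prop:norm}
For every coaction, $\nu$ is a crossed-product norm. It is the universal norm if $\delta$ is maximal, and the reduced norm if $\delta$ is normal.
\end{proposition}
\begin{proof}
The map $\Phi$ is the composition of $C_c(N,A)\to\M(A\rtimes_uG)$ with the extension of $\id\rtimes\rho$ to multipliers. By Lemma~\ref{lem:embed}, $\|\varphi\|_\nu\le\|\varphi\|_u$, with equality if $\delta$ is maximal.

The unitary $(W\xi)(s,t)=\xi(s,st)$ on $L^2(G\times G)$ commutes with $1\otimes\rho$. It conjugates $\lambda\otimes\lambda$ to $\lambda\otimes1$, and $1\otimes M(f)$ to multiplication by $f(st)$. Checking on the generators in \eqref{eq:cp}, we see that the homomorphism $\Ad W\circ(j_B\otimes\id)$ sends $a\in A$ to multiplication by $t\mapsto\alpha_t(a)$. It therefore sends $\Phi(\varphi)$ to the operator $\Lambda(\varphi)$ of \eqref{eq:regular}. By Lemma~\ref{lem:embed}, $\|\varphi\|_r\le\|\varphi\|_\nu$, with equality if $j_B$ is injective.
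\end{proof}

\section{Mansfield's Imprimitivity Theorem}\label{sec:Mansfield}

We keep the notation $A$, $C$ and $\nu$ of the preceding sections.

\begin{theorem}\label{thm:main}
Let $(B,\delta)$ be a coaction of $G$ and let $N$ be a closed normal subgroup.
\begin{enumerate}[(1)]
\item There is an isomorphism
\[
(B\rtimes_\delta\dG)^N_\nu\cong B\rtimes_{\delta|}\dGN,\qquad
\theta_{f\cdot a_1,\,g\cdot a_2}\mapsto T_fa_1a_2^*T_g^* .
\]
It makes $\F^N_\nu(A)$ an imprimitivity bimodule between $B\rtimes_{\delta|}\dGN$ and $A\rtimes_\nu N$. Here $\nu=u$ if $\delta$ is maximal and $\nu=r$ if $\delta$ is normal.
\item For $\mu=u$ and $\mu=r$ there is a canonical isomorphism
\[
(B\rtimes_\delta\dG)^N_\mu\cong B_\mu\rtimes_{\delta_\mu|}\dGN .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) and the maximal and normal cases of (1) make up \cite[Theorem~4.1]{BE2}. For a general coaction, \cite[Theorem~3.3]{KQ1} relates $A\rtimes_rN$ to the image of $C$ in $\M(A)$. Part (1) treats $C$ itself.
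\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $A\rtimes_\nu N$ with the closure of $\Phi(C_c(N,A))$. For $\xi=f\cdot a_1\in\F_c(A)$ put $T(\xi)=T_fa_1$. This is well defined and linear, since $T(\xi)=T_k\xi$ whenever $k\in C_c(G)$ equals $1$ on $\supp f$. If $\eta=g\cdot a_2$, then \eqref{eq:T1} gives
\[
T(\xi)^*T(\eta)=\int_N\Delta(n)^{-1/2}a_1^*M(\bar f\,\tau_ng)\alpha_n(a_2)\rho_n\dd n=\Phi(\ip\xi\eta).
\]
It follows that $y=T(\xi*\varphi)-T(\xi)\Phi(\varphi)$ satisfies $y^*y=0$. So $T$ extends to an isomorphism of Hilbert $A\rtimes_\nu N$-modules from $\F^N_\nu(A)$ onto $X=[LA]$, with inner product $x_1^*x_2$. The $C^*$-algebra $[XX^*]$ acts faithfully on $X$ by left multiplication. Hence $\theta_{\xi,\eta}\mapsto T(\xi)T(\eta)^*$ identifies $A^N_\nu$ with $[XX^*]$.

By \eqref{eq:L} and Lemma~\ref{lem:commute},
\begin{equation}\label{eq:X}
X=[LM(C_0(G))\pi_\lambda(B)]=[L\pi_\lambda(B)]=[\pi_{\dot\lambda}(B)L].
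\end{equation}
Using \eqref{eq:L} again, we find
\begin{align*}
[XX^*]&=[LAL^*]=[\pi_{\dot\lambda}(B)LL^*]=[\pi_{\dot\lambda}(B)\dot M(C_0(G/N))]=B\rtimes_{\delta|}\dGN,\\
[X^*X]&=[AL^*LA]=[A\rho(C_c(N))A]=A\rtimes_\nu N .
\end{align*}
Together with Proposition~\ref{prop:norm}, this proves (1). For (2), apply (1) to $(B_\mu,\delta_\mu)$ and recall that $B_\mu\rtimes_{\delta_\mu}\dG\cong A$ as weak $G\rtimes N$-algebras.
\end{proof}

The isomorphisms of \cite{BE2} are described on generators in Corollary~4.11 of that paper and the discussion before it. To see that ours are the same, we compute the left action of $C$. For $v$ in the Fourier--Stieltjes algebra $B(G)=C^*(G)^*$, let $S_v=(\id\otimes v)\circ\delta$, so that $S_{v'}S_v=S_{v'v}$. Let $B_c$ be the span of the spaces $S_v(B)$ with $v$ of compact support. Slicing \eqref{eq:coaction} with coefficients of $\lambda$ shows that $B_c$ is dense in $B$.

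\begin{proposition}\label{prop:action}
For $b\in B_c$ and $h\in C_0(G/N)$, the multipliers $\pi_{\dot\lambda}(b)$ and $\dot M(h)$ of $C$ act on $\F_c(A)$ as left multiplication by $j_B(b)$ and $j_G(h)$ in $\M(A)$.
\end{proposition}
\begin{proof}
For $h$ this is \eqref{eq:T2}. Let $b=S_v(b')$ with $\supp v$ compact, let $f\in C_c(G)$, and choose $k\in C_c(G)$ equal to $1$ on $\supp v\cdot\supp f$. For $s\in\supp v$,
\[
\lambda_sM(f)=M(k)\lambda_sM(f)\quad\text{and}\quad\dot\lambda_sT_f=T_k\lambda_sM(f).
\]
If $x$ and $y$ act in the second leg, the slice of $x\pi_U(b)y$ by a vector functional $\chi$ is $S_{v'v}(b')$, where $v'(s)=\chi(xU_sy)$. It depends only on the values of $v'$ on $\supp v$. Hence
\[
\pi_\lambda(b)M(f)=M(k)\pi_\lambda(b)M(f)\quad\text{and}\quad\pi_{\dot\lambda}(b)T_f=T_k\pi_\lambda(b)M(f).
\]
For $\xi=f\cdot a$ this says that $j_B(b)\xi\in\F_c(A)$ and $\pi_{\dot\lambda}(b)T(\xi)=T(j_B(b)\xi)$.
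\end{proof}

\section{Twisted Landstad Duality}\label{sec:twisted}

We now deduce \cite[Theorems~5.14 and~5.18]{BE2}. The idea of treating twists by passing to a quotient of Mansfield's bimodule goes back to Phillips and Raeburn \cite{PR}, and the averaging arguments follow Quigg \cite{Q1}.

Let $\omega_G\in\M(C_0(G)\otimes C^*(G))$ be the canonical map $G\to\M(C^*(G))$. A pair $(\psi,\phi)$ of nondegenerate homomorphisms of $B$ and $C_0(G)$ is \emph{covariant} if $(\psi\otimes\id)\delta(b)=\Ad\big((\phi\otimes\id)(\omega_G)\big)(\psi(b)\otimes1)$. The pair $(j_B,j_G)$ is universal with this property.

\begin{definition}[\cite{PR,QR}]
A \emph{twist} over $G/N$ for $(B,\delta)$ is a nondegenerate homomorphism $\varsigma\colon C_0(G/N)\to\M(B)$ such that $(\id,\varsigma)$ is covariant for $\delta|$ and $\delta(\varsigma(h))=\varsigma(h)\otimes1$ for all $h$. Its twisting unitary is $\omega=(\varsigma\otimes\id)(\omega_{G/N})$. The \emph{twisted crossed product} $B\rtimes_{\delta,\varsigma}\dG$ is the quotient of $A$ by
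\[
I=[A\,d(h)A:h\in C_0(G/N)],\qquad d(h)=j_G(h)-j_B(\varsigma(h)).
\]
It is a weak $G\rtimes N$-algebra, with canonical maps $k_B$ and $k_G$. Two twisted coactions with unitaries $\omega,\omega'$ are \emph{Morita equivalent} if the coactions are Morita equivalent through a bimodule coaction whose restriction to $G/N$ is $\xi\mapsto\omega(\xi\otimes1)\omega'^*$.
\end{definition}

The objects in the duality theorem were constructed in \cite{BE1}. We recall what we need, for a weak $G\rtimes N$-algebra $(D,\alpha,\phi)$ and a crossed-product norm $\mu$.
\begin{enumerate}[(a)]
\item The module $\F^N_\mu(D)$ is full and equals $\F^N_u(C_0(G))\otimes_{C_0(G)\rtimes N}(D\rtimes_\mu N)$ \cite[Proposition~2.9]{BE1}. So each $f\in C_c(G)$ gives a multiplier $t_f\colon y\mapsto f\otimes y$ of the linking algebra, with $t_fa=f\cdot a$ and $t_f\phi(k)=t_{fk}$. Thus $D^N_\mu=[t_fDt_g^*:f,g\in C_c(G)]$. The left action on the first factor gives a nondegenerate homomorphism $\phi^N\colon C_0(G/N)\to\M(D^N_\mu)$ with $\phi^N(h)t_f=t_f\phi(h)$.
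\item There is a homomorphism $\kappa\colon D^N_\mu\to\M(D)$, with $N$-fixed values, such that
\[
\kappa(\theta_{\xi,\eta})\phi(k)=\int_N\alpha_n(\xi\eta^*)\phi(k)\dd n\qquad(\xi,\eta\in\F_c(D),\ k\in C_c(G)).
\]
It has the same kernel as $D^N_\mu\onto D^N_r$ \cite[Proposition~3.5]{BE1}.
\item Call $\mu$ \emph{admissible} if the dual coaction $\widehat\alpha$ of $N$ descends to $D\rtimes_\mu N$, as it does for $u$ and $r$. Its inflation $\Inf\widehat\alpha$ is obtained by applying $C^*(N)\to\M(C^*(G))$ in the second leg. Put $w=(\phi\otimes\id)(\omega_G)$. Then $\delta_\F(t_fa)=(t_f\otimes1)w(a\otimes1)$ defines a coaction on $\F^N_\mu(D)$. It is a Morita equivalence between $\Inf\widehat\alpha$ and the coaction
\begin{equation}\label{eq:deltaN}
\delta^N_\mu(t_fat_g^*)=(t_f\otimes1)w(a\otimes1)w^*(t_g^*\otimes1)
\end{equation}
on $D^N_\mu$, for which $(\kappa,\phi)$ is covariant \cite[Lemma~4.12 and Remark~4.14]{BE1}.
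\end{enumerate}

By (b), $\kappa(t_fat_g^*)\phi(k)=\int_N\alpha_n(f\cdot a)\phi(k\,\tau_n\bar g)\dd n\in D$. By \eqref{eq:dense}, the closed span of these elements contains $\int_Nc(n)\alpha_n(f\cdot a)\phi(k)\dd n$ for all $c\in C_c(N)$. Hence
\begin{equation}\label{eq:onto}
[\kappa(D^N_\mu)\phi(C_0(G))]=D ,
\end{equation}
and in particular $\kappa$ is nondegenerate. Theorem~\ref{thm:main} enters through the following lemma.

\begin{lemma}\label{lem:sigma}
Let $(B,\delta,\varsigma)$ be a twisted coaction and $D=B\rtimes_{\delta,\varsigma}\dG$. There is a $\delta^N_u$--$\delta$ equivariant surjection $\sigma\colon D^N_u\onto B$ with $\sigma\circ k_G^N=\varsigma$ and $k_B\circ\sigma=\kappa$.
\end{lemma}
\begin{proof}
Let $q\colon A\to D$ be the quotient map and let $p=\id\rtimes\varsigma\colon C\onto B$. Theorem~\ref{thm:main} gives a surjection $A^N_u\onto A^N_\nu\cong C\onto B$, sending $t_fat_g^*$ to $p(T_faT_g^*)$. Since $D\rtimes_uN=(A\rtimes_uN)/(I\rtimes_uN)$, the Rieffel correspondence shows that $D^N_u$ is the quotient of $A^N_u$ by $[t_fIt_g^*:f,g\in C_c(G)]$.

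Put $\dot d(h)=\dot M(h)-\pi_{\dot\lambda}(\varsigma(h))\in\M(C)$, so that $p(\dot d(h))=0$. We have $T_fd(h)=\dot d(h)T_f$, by \eqref{eq:T2} and because $\pi_U(\varsigma(h))=\varsigma(h)\otimes1$. With \eqref{eq:X} this gives
\[
[LA\,d(h)AL^*]=[\pi_{\dot\lambda}(B)L\,d(h)AL^*]=[\pi_{\dot\lambda}(B)\dot d(h)C]\subseteq\ker p .
\]
So $\sigma(t_fq(a)t_g^*)=p(T_faT_g^*)$ defines a surjection $D^N_u\onto B$, and $\sigma\circ k_G^N=\varsigma$ by \eqref{eq:T2}.

Let $\kappa_A\colon C\cong A^N_\nu\to\M(A)$ be the map in (b) for $A$. For $b\in B_c$ the multiplier $m=j_B(b)j_G(h)$ is $N$-fixed, so $\kappa_A(\theta_{m\xi,\eta})=m\kappa_A(\theta_{\xi,\eta})$. Proposition~\ref{prop:action} and nondegeneracy give $\kappa_A(\pi_{\dot\lambda}(b)\dot M(h))=m$, and hence $q\circ\kappa_A=k_B\circ p$. As $q(\kappa_A(t_fat_g^*))=\kappa(t_fq(a)t_g^*)$ by (b), we obtain $\kappa=k_B\circ\sigma$.

For equivariance it suffices to show that $\sigma$ commutes with all slices $S_v$. The elements $t_fk_B(b)t_g^*$ span a dense subspace of $D^N_u$. By \eqref{eq:deltaN} and covariance of $(k_B,k_G)$, their slices are $t_fk_B(S_vb)t_g^*$. So we need
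\begin{equation}\label{eq:slice}
S_v\big(p(T_f\pi_\lambda(b)T_g^*)\big)=p\big(T_f\pi_\lambda(S_vb)T_g^*\big).
\end{equation}
The map $S_v\otimes\id$, being a slice of $\delta\otimes\id$, is defined on the multiplier algebra of $B\otimes\K\big(L^2(G)\oplus L^2(G/N)\big)$. It commutes with multiplication by operators in the second leg. It sends $\pi_U(b)$ to $\pi_U(S_vb)$ for $U=\lambda,\dot\lambda$, because $\delta_G$ is cocommutative. Hence it preserves $C$. Since $S_v(b\varsigma(h))=S_v(b)\varsigma(h)$, we have $p\circ(S_v\otimes\id)=S_v\circ p$ on the generators of $C$, and so on $C$. Applying this to $T_f\pi_\lambda(b)T_g^*$ gives \eqref{eq:slice}.
\end{proof}

By Proposition~\ref{prop:action}, $\sigma(\theta_{k_B(b)\xi,\eta})=b\,\sigma(\theta_{\xi,\eta})$ for $b\in B_c$. In this sense $\sigma$ is the identity on $B_c$, as is the corresponding map in \cite{BE2}.

\begin{theorem}\label{thm:Landstad}
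Let $(D,\alpha,\phi)$ be a weak $G\rtimes N$-algebra and let $\mu$ be admissible.
\begin{enumerate}[(1)]
\item The map $\phi^N$ is a twist for $\delta^N_\mu$. The module $\F^N_\mu(D)$ is a Morita equivalence between this twisted coaction and $\Inf\widehat\alpha$ with twisting unitary $1$.
\item The coaction $\delta^N_u$ is maximal, and $\delta^N_r$ is normal.
\item The pair $(\kappa,\phi)$ integrates to an isomorphism $D^N_\mu\rtimes_{\delta^N_\mu,\phi^N}\dG\cong D$ of weak $G\rtimes N$-algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1) and (2) are checked essentially as in \cite{BE2}. The quotient map onto $C^*(G/N)$ takes $w$ to $(\phi\otimes\id)(\omega_{G/N})$. By (a) and (c), therefore, $\delta_\F|(\xi)=\omega(\xi\otimes1)$ with $\omega=(\phi^N\otimes\id)(\omega_{G/N})$, and so $\delta^N_\mu|(m)=\omega(m\otimes1)\omega^*$. Also $\delta^N_\mu(\phi^N(h))=\phi^N(h)\otimes1$, because $w$ commutes with $\phi(h)\otimes1$. This proves (1).

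Dual coactions on full crossed products are maximal, and maximality passes to Morita equivalent coactions \cite[\S3]{EKQ} and to inflations \cite[Proposition~7.3]{KQ2}. So $\delta^N_u$ is maximal. The coaction $\delta^N_r$ is normal because $(\kappa,\phi)$ is covariant and $\kappa$ is injective on $D^N_r$.

For (3), write $B=D^N_\mu$. Let $D'$ be its twisted crossed product, with action $\alpha'$ and with map $\kappa'$ as in (b). By (b), $\kappa(\phi^N(h))=\phi(h)$. So by \eqref{eq:onto}, the pair $(\kappa,\phi)$ integrates to an $N$-equivariant surjection $\Psi\colon D'\to D$ with $\Psi\circ k_B=\kappa$ and $\Psi\circ k_G=\phi$.

We claim that $\ker\kappa\subseteq\ker k_B$. By Lemma~\ref{lem:embed} for the algebra $\mathbb C$, the representation $\lambda|_N$ factors through $C^*_r(N)$. By Fell's absorption principle, $(\id\otimes\lambda)\circ\Inf\widehat\alpha$ then factors through $D\rtimes_rN$. If $\kappa(b)=0$, then $\ip{b\xi}{b\xi}$ vanishes in $D\rtimes_rN$ for every $\xi$, so $(\id\otimes\lambda)\delta_\F(b\xi)=0$. Thus $j_B(b\theta_{\xi,\eta})=0$ for all $\xi,\eta$. Hence $j_B(b)=0$, which proves the claim.

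Now let $x\in\ker\Psi$, $f\in C_c(G)$ and $\xi=f\cdot x$. By Lemma~\ref{lem:sigma}, $\kappa'(\theta_{\xi,\xi})=k_B(b)$ for some $b\in B$. Applying $\Psi$ to the formula in (b) shows that $\kappa(b)=0$, so $k_B(b)=0$. Therefore
\[
\int_Nk_G(k)^*\alpha'_n(\xi\xi^*)k_G(k)\dd n=0\qquad\text{for all }k\in C_c(G).
\]
The integrand is continuous and positive, so $\xi=0$. As $f$ was arbitrary, $x=0$.
\end{proof}

Conversely, every twisted coaction arises in this way.

\begin{theorem}
Let $(B,\delta,\varsigma)$ be a twisted coaction and $D=B\rtimes_{\delta,\varsigma}\dG$. There is a unique crossed-product norm $\mu$ for which $\sigma$ induces an isomorphism $D^N_\mu\cong B$. This norm is admissible, and the isomorphism respects the coactions and twists.

Consequently $(B,\delta,\varsigma)$ is Morita equivalent to the inflated coaction on $D\rtimes_\mu N$ with twisting unitary $1$. Moreover, the surjections $D^N_u\onto B\onto D^N_r$ respect the coactions and twists, and they induce isomorphisms of the twisted crossed products as weak $G\rtimes N$-algebras.
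\end{theorem}
\begin{proof}
Let $J\subseteq D\rtimes_uN$ be the ideal that the Rieffel correspondence assigns to $\ker\sigma$. We have $\ker\sigma\subseteq\ker\kappa$ by Lemma~\ref{lem:sigma}, so $J$ vanishes in $D\rtimes_rN$ by (b). The quotient norm modulo $J$ is therefore a crossed-product norm $\mu$. It is the only one for which $D^N_u\onto D^N_\mu$ has kernel $\ker\sigma$.

Let $\epsilon$ be the coaction on the linking algebra of $\F^N_u(D)$ given by (c), and let $Q$ be the quotient map onto the linking algebra of $\F^N_\mu(D)$. Since $\sigma$ is equivariant, $(Q\otimes\id)\circ\epsilon$ vanishes on $\ker\sigma$. It then vanishes on the ideal generated by $\ker\sigma$, which contains $J$. The map $C^*(N)\to\M(C^*(G))$ is injective by Lemma~\ref{lem:embed}, so $(Q\otimes\id)\circ\widehat\alpha$ also vanishes on $J$. Thus $\mu$ is admissible.

By the formulas in (a)--(c), the quotient maps $D^N_u\onto D^N_\mu\onto D^N_r$ respect the coactions, the twists and the maps $\kappa$. The remaining assertions now follow from Lemma~\ref{lem:sigma} and Theorem~\ref{thm:Landstad}.
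\end{proof}

\end{document}
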